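# A short proof of the uniform rate for factor-based reconstruction of partially observed functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ofner and Hörmann (2023) derived a uniform convergence rate for a factor-based reconstruction of incomplete curves when the number $r$ of factors diverges. We give a short proof of their theorem. The estimator is a weighted sum of the complete curves, and one matrix identity compares its weights with those that least squares would use if the factors were known. Neither factors nor loadings have to be shown consistent, and no rotation matrices occur. The argument needs fewer assumptions and improves the rate by a factor of $r$.

*Keywords:* approximate factor models, increasing rank, partially observed functional data, principal component regression, uniform consistency.

## 1 Introduction

When part of a curve goes unrecorded, it can be predicted linearly from the recorded part; see Kraus (2015) and Kneip and Liebl (2020). Ofner and Hörmann (2023) add functional covariates to this problem and estimate the best linear reconstruction from noisy discrete data by principal components. For $T$ curves, $N$ grid points and $r$ factors, the weakest of which has variance $\lambda_r$, their Theorem 1 bounds the uniform error by $O_p(r\rho/\lambda_r)$, where

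$$\rho=\sqrt{\frac1N+\frac{\log N}{T}}.$$

Their proof, the only one known to us, follows Bai and Ng (2023). It recovers factors and loadings separately, up to two random rotations, and then shows that the rotations nearly agree. This takes twelve lemmas and an auxiliary theorem on covariance operators. The present note makes two contributions.

- First, we replace this programme by a comparison of two weight vectors, neither of which depends on the point being reconstructed. Three short lemmas suffice. We import only Weyl's inequality and a scalar Bernstein inequality, both of which the original proof also uses.
- Second, the same argument gives the smaller bound $O_p(\rho/\lambda_r)$. It does not require bounded eigenfunctions or moments of suprema, and it allows $r$ to grow faster.

Like the original proof, ours needs the grid to resolve the observation set. We make this tacit requirement explicit, in a weaker form, and show that it cannot simply be omitted.

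The ingredients have precedents. Reading principal component regression as a weighting of units is the "vertical regression" of Shen et al. (2023). Comparing its weights with noiseless weights of minimal norm is the strategy of Agarwal et al. (2020a,b, 2026). Our identity is a variant of the decomposition of pseudo-inverses in Wedin (1973), combined with a subspace bound as in Wedin (1972). Maxima of sample moments are treated as in Fan et al. (2011) and in the original proof. The prediction bounds of Agarwal et al. (2020b) and Bing et al. (2020) also avoid rotations, but they assume independent sub-Gaussian regression errors. Here those errors are serially dependent and merely uncorrelated with the factors. The simplified proofs of Bai and Ng (2020) concern a fixed number of strong factors and keep the rotations.

Section 2 introduces the model, and Section 3 presents the estimator and the theorem. All proofs are in the appendix.

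## 2 Setup and notation

### 2.1 Multivariate functional data

Let the target $X=X^{(0)}$ and the covariates $X^{(1)},\dots,X^{(D)}$ be centered continuous random functions on $[0,1]$, with $D$ fixed. For an observation set $O\subseteq[0,1]$, put

$$\mathcal X=(X,X^{(1)},\dots,X^{(D)})',\qquad \mathcal X^O=(X\mathbf 1_O,X^{(1)},\dots,X^{(D)})'.$$

Both take values in $\mathcal H=L^2([0,1])^{D+1}$. The covariance operator of $\mathcal X^O$ has eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ and orthonormal eigenfunctions $\varphi_k$, and the scores are $\xi_k=\langle\mathcal X^O,\varphi_k\rangle_{\mathcal H}$. We suppress their dependence on $O$.

**(B1)** For some $r$ with $\lambda_r>0$, we have $\mathcal X^O(u)=\sum_{k\le r}\xi_k\varphi_k(u)$ for all $u$.

The factor vector $f=(\xi_k/\sqrt{\lambda_k})_{k\le r}$ satisfies $\mathbb E[ff']=I_r$.

Vectors are columns, $\|\cdot\|$ is the Euclidean or spectral norm, and $\sigma_k(\cdot)$ is the $k$-th largest singular value. The constants $c,C>0$ do not depend on $r,N,T$ and may change between occurrences.

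### 2.2 Data generating process

**(B2)** The copies $(\mathcal X_t:t\le T)$ of $\mathcal X$ form a strictly stationary sequence with strong mixing coefficients $\alpha(h)\le\exp(-ch^{\gamma_1})$ for some $\gamma_1>0$.

#### 2.2.1 Discrete measurements and missing data

The measurements on the grid $u_i=(i-1)/(N-1)$, $i\le N$, are

$$y^{(d)}_{ti}=X^{(d)}_t(u_i)+e^{(d)}_{ti}.$$

The value $y^{(0)}_{ti}$ is available only if $u_i$ lies in the observation set $O_t$ of curve $t$. Let $\mathcal T=\{t:O_t=[0,1]\}$ and $n=|\mathcal T|$.

**(B3)** The sets $(O_t)$ are independent of the curves and errors, and $n\asymp T$.

We condition on these sets throughout. Fix the index $s$ of the curve to be reconstructed, which may belong to $\mathcal T$, and set $O=O_s$.

#### 2.2.2 Factor model

Let $y_t$ collect the $y^{(0)}_{ti}$ with $u_i\in O$ and all $y^{(d)}_{ti}$ with $d\ge1$, and let $e_t$ collect the corresponding errors. Let $Y$, $E$ and $F$ have rows $y_t'$, $e_t'$ and $f_t'$ for $t\in\mathcal T$. By (B1),

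$$y_t=\Lambda f_t+e_t,\qquad Y=F\Lambda'+E,\tag{1}$$

where the row of $\Lambda$ belonging to $(d,i)$ is $\mathbb E[X^{(d)}(u_i)f']$. Finally, $y_{C,i}=(y^{(0)}_{ti})_{t\in\mathcal T}$ contains the measurements of the complete targets at $u_i$.

## 3 Reconstruction methodology

### 3.1 Linear reconstruction operator

The best linear reconstruction of $X$ from $\mathcal X^O$ is

$$\mathcal L(\mathcal X^O)(u)=\sum_{k\le r}\xi_k\frac{\mathbb E[X(u)\xi_k]}{\lambda_k}=f'\beta(u),\qquad \beta(u)=\mathbb E[X(u)f].$$

Write $L_t=\mathcal L(\mathcal X_t^O)$ and $Z_t=X_t-L_t$. Since $\mathbb E[ff']=I_r$, we have $\mathbb E[f_tZ_t(u)]=0$.

### 3.2 Estimation

Let $USV'$ be the singular value decomposition of $Y$ truncated at rank $r$. Ofner and Hörmann set $\widehat F=\sqrt n\,U$ and $\widehat f_s=\sqrt n\,S^{-1}V'y_s$, and estimate $L_s(u_i)$ by $\widehat f_s'(\widehat F'\widehat F)^{-1}\widehat F'y_{C,i}$. Equivalently,

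$$\widehat L_s(u_i)=\widehat a'y_{C,i},\qquad \widehat a=US^{-1}V'y_s.\tag{2}$$

Between grid points, $\widehat L_s$ is interpolated linearly. Using an estimated rank with $P(\widehat r=r)\to1$ does not affect any statement below.

### 3.3 Convergence rates

The remaining assumptions hold for all $d\in\{0,\dots,D\}$ and $u,v\in[0,1]$.

**(B4)** $\mathbb E[X^{(d)}(u)^2]\le C$ and $\mathbb E[(X^{(d)}(u)-X^{(d)}(v))^2]\le C|u-v|$.

**(B5)** The vectors $(e^{(d)}_{ti})_{i\le N}$ are centered, i.i.d. over $t$, and independent of the curves. Moreover, $\|E\|^2=O_p(N+T)$ and $\sum_{i,j}|\mathbb E[e^{(d)}_{ti}e^{(d)}_{tj}]|\le CN$.

**(B6)** There are $b,\gamma_2>0$ with $\gamma=(1/\gamma_1+3/\gamma_2)^{-1}<1$ such that every $W$ among $f_{tk}$, $Z_t(u)$ and $e^{(0)}_{ti}$ satisfies $P(|W|>x)\le\exp(-(x/b)^{\gamma_2})$ for $x>0$.

**(B7)** $\rho=o(\lambda_r)$ and $\log N=O(T^{\gamma/(2-\gamma)})$.

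All seven follow from Assumptions (A1)–(A11) of Ofner and Hörmann and their convention $n\asymp T$. Conditions (B1)–(B3) come from (A1)–(A4), and (B4) from (A5) and (A7). Condition (B5) is part of (A9), and (B6) is (A10). Condition (B7) relaxes (A11), which demands $r\rho=o(\lambda_r)$. Assumptions (A6) and (A8) are not used.

It remains to say what it means for the grid to resolve $O$. With $\mathcal X^*(u)=\mathcal X^O(u_i)$ for $u\in[u_i,u_{i+1})$, we require

$$\mathbb E\|\mathcal X^O-\mathcal X^*\|_{\mathcal H}^2=o(\lambda_r).\tag{3}$$

In the proof of their Lemma 5, Ofner and Hörmann take this discretization error to be $O(1/N)$, which implies (3) by (B7). Condition (3) is automatic if $O$ is a union of $K$ intervals, even for $K=O(\sqrt N)$. Indeed, by (B4), the grid cells containing an endpoint contribute $O(K/N)$ and the other cells contribute $O(1/N)$ in total.

**Theorem 1.** *Let (B1)–(B7) hold, and let the grid resolve $O$ in the sense of (3). Then, as $N,T\to\infty$, with $r$ bounded or diverging,*

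$$\sup_{u\in[0,1]}|\widehat L_s(u)-L_s(u)|=O_p\left(\frac1{\lambda_r}\sqrt{\frac1N+\frac{\log N}T}\right).$$

Since $r\ge1$, the bound in Theorem 1 of Ofner and Hörmann (2023) follows. If $\lambda_k=k^{-\nu}$, the factor $r^{\nu+1}$ in their rate becomes $r^\nu$.

**Remark.** Neither theorem holds for completely arbitrary $O$. Let $O$ be the irrationals in $[0,1]$, let the covariates vanish, and let $X_t(u)=\sqrt2\sum_{k\le r}k^{-2}\eta_{tk}\cos(k\pi u)$, where all $\eta_{tk}$ and all errors are independent standard normal. Then (A1)–(A11) hold if $N=T$ and $r$ grows slowly. No grid point lies in $O$, so $\widehat L_s$ is independent of $L_s=X_s$. As $X_s(0)$ is normal with variance at least 2, the estimator is inconsistent.

For $O=[0,1]$, condition (3) holds and $L_s=X_s$. We thus also sharpen Corollary 1 of Ofner and Hörmann on the denoising of complete curves.

**Corollary 1.** *If (B1)–(B7) hold for $O=[0,1]$, then $\sup_u|\widehat L_s(u)-X_s(u)|=O_p(\rho/\lambda_r)$.*

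# Appendix

## A Main proof

We use two elementary facts. First, the entries of $f$ are orthonormal random variables, so Bessel's inequality gives $\|\mathbb E[Wf]\|^2\le\mathbb E[W^2]$ for any square integrable $W$. By (B4), the rows of $\Lambda$ therefore have norm at most $C$, and

$$\|\beta(u)\|\le C,\qquad \|\beta(u)-\beta(v)\|^2\le C|u-v|.\tag{4}$$

Second, $r\lambda_r\le\sum_k\lambda_k=\mathbb E\|\mathcal X^O\|_{\mathcal H}^2\le C$. Together with (B7), this gives

$$r\le C/\lambda_r,\qquad r\rho\to0,\qquad \rho/\sqrt{\lambda_r}\to0.\tag{5}$$

Put $w_{ti}=Z_t(u_i)+e^{(0)}_{ti}$ and $w_i=(w_{ti})_{t\in\mathcal T}$. Then

$$y_{C,i}=F\beta(u_i)+w_i,\qquad \mathbb E[f_tw_{ti}]=0.\tag{6}$$

The next three lemmas are proved in Appendices B, C and D. The first is deterministic.

**Lemma 1.** *Let $Y=M+E$, where $M$ has rank $r$ and $\sigma=\sigma_r(M)\ge2\|E\|$. Let $USV'$ be the singular value decomposition of $Y$ truncated at rank $r$. If $a$ lies in the column space of $M$ and $y=M'a+e$, then*

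$$\|US^{-1}V'y-a\|\le\frac{4\|E\|\|a\|}{\sigma}+\frac{4\|Ye\|}{\sigma^2}.$$

**Lemma 2.** *In the setting of Theorem 1, eventually $\sigma_r(\Lambda)\ge\frac12\sqrt{N\lambda_r}$.*

**Lemma 3.** *In the setting of Theorem 1, the entries of $g_t=(f_t',w_{t1},\dots,w_{tN})'$ have uniformly bounded second moments, and*

$$\max_{j,l}\Big|\frac1n\sum_{t\in\mathcal T}\big(g_{tj}g_{tl}-\mathbb E[g_{tj}g_{tl}]\big)\Big|=O_p(\rho).$$

**Proof of Theorem 1.**

*Signal and noise.* Lemma 3, (5) and (6) give

$$\Big\|\frac{F'F}n-I_r\Big\|=O_p(r\rho)=o_p(1),\qquad \max_i\|F'w_i\|=O_p(n\sqrt r\rho),\qquad \max_i\|w_i\|=O_p(\sqrt n).\tag{7}$$

By (B5), $\|E\|=O_p(\rho\sqrt{nN})$, which is $o_p(\sqrt{nN\lambda_r})$ by (5). In view of Lemma 2, we may thus work on an event of probability tending to one on which the singular values of $F$ lie in $[\sqrt n/2,\,2\sqrt n]$ and

$$\sigma:=\sigma_r(F\Lambda')\ge\sigma_r(F)\sigma_r(\Lambda)\ge\tfrac14\sqrt{nN\lambda_r}\ge2\|E\|.$$

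Split $e_s$ into its $D+1$ blocks. As the rows of $\Lambda$ are bounded, both $\mathbb E\|e_s\|^2$ and $\mathbb E\|\Lambda'e_s\|^2$ are at most $C\sum_d\sum_{i,j}|\mathbb E[e^{(d)}_{si}e^{(d)}_{sj}]|\le CN$. Hence

$$\|Ye_s\|\le\|F\|\|\Lambda'e_s\|+\|E\|\|e_s\|=O_p(\sqrt{nN}+\rho N\sqrt n)=O_p(\rho N\sqrt n).$$

*The weights.* If the factors were known, least squares would use the weights

$$a=F(F'F)^{-1}f_s.$$

Since $\mathbb E\|f_s\|^2=r$, we have $\|a\|\le2\|f_s\|/\sqrt n=O_p(\sqrt{r/n})$. The vector $a$ lies in the column space of $M=F\Lambda'$, because $\Lambda$ has rank $r$. Also $F'a=f_s$, so $y_s=M'a+e_s$ by (1). Lemma 1 and (5) yield

$$\sqrt n\,\|\widehat a-a\|=O_p\Big(\rho\sqrt{\frac r{\lambda_r}}+\frac\rho{\lambda_r}\Big)=O_p\Big(\frac\rho{\lambda_r}\Big).\tag{8}$$

*The error.* From (2), (6) and $F'a=f_s$,

$$\widehat L_s(u_i)-L_s(u_i)=(\widehat a-a)'y_{C,i}+f_s'(F'F)^{-1}F'w_i.$$

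By (4), (6) and (7), $\max_i\|y_{C,i}\|=O_p(\sqrt n)$. So (8) shows that the first term is $O_p(\rho/\lambda_r)$, uniformly in $i$. By (7), the second is $O_p(\sqrt r\cdot n^{-1}\cdot n\sqrt r\rho)=O_p(r\rho)$, again uniformly in $i$.

Between grid points, $\widehat L_s(u)$ is a convex combination of its two neighbouring values. Passing from the grid to $[0,1]$ therefore adds at most

$$\|f_s\|\sup_{|u-v|\le1/(N-1)}\|\beta(u)-\beta(v)\|=O_p(\sqrt{r/N})=O_p(r\rho)$$

to the error, by (4). Since $r\le C/\lambda_r$, the theorem follows. ∎

## B Weights: Proof of Lemma 1

Weyl's inequality, $|\sigma_k(Y)-\sigma_k(M)|\le\|E\|$, gives

$$\|S^{-1}\|\le2/\sigma,\qquad \|(I-UU')Y\|=\sigma_{r+1}(Y)\le\|E\|.$$

Insert $y=Y'a-E'a+e$, and use $V'Y'=SU'$ and $V'=S^{-1}U'Y$. This gives the identity

$$US^{-1}V'y-a=-(I-UU')a-US^{-1}V'E'a+US^{-2}U'Ye.$$

The last two terms have norms at most $2\|E\|\|a\|/\sigma$ and $4\|Ye\|/\sigma^2$. For the first, write $a=Mx=Yx-Ex$ with $\|x\|\le\|a\|/\sigma$. Then $\|(I-UU')a\|\le2\|E\|\|x\|\le2\|E\|\|a\|/\sigma$. ∎

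## C Loadings: Proof of Lemma 2

Let $\theta\in\mathbb R^r$ be a unit vector and put $\eta=f'\theta$, so that $\mathbb E[\eta^2]=1$. The function $\mathbb E[\eta\mathcal X^O]=\sum_k\theta_k\sqrt{\lambda_k}\varphi_k$ has norm at least $\sqrt{\lambda_r}$. The components of $\mathbb E[\eta\mathcal X^*]$ are step functions with steps of length $1/(N-1)$. Their nonzero heights are entries of $\Lambda\theta$, each entry being used at most once. By the triangle and Cauchy–Schwarz inequalities,

$$\frac{\|\Lambda\theta\|}{\sqrt{N-1}}\ge\|\mathbb E[\eta\mathcal X^*]\|_{\mathcal H}\ge\sqrt{\lambda_r}-\big(\mathbb E\|\mathcal X^O-\mathcal X^*\|_{\mathcal H}^2\big)^{1/2}.$$

The right side does not depend on $\theta$ and equals $(1-o(1))\sqrt{\lambda_r}$ by (3). ∎

## D Strong mixing: Proof of Lemma 3

The coefficient $\alpha(h)$ of a sequence is the supremum of $|P(A\cap B)-P(A)P(B)|$ over all $k$, all events $A$ determined by the terms up to time $k$, and all events $B$ determined by the terms from time $k+h$ on.

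**Bernstein inequality** (Merlevède et al., 2011). *Let $(\zeta_j)$ be centered real random variables, not necessarily stationary, with $\alpha(h)\le\exp(-ch^{\gamma_1})$ and $P(|\zeta_j|>x)\le\exp(1-x^{\gamma_3})$ for $x>0$. Suppose that $\gamma=(1/\gamma_1+1/\gamma_3)^{-1}<1$. Then, for $n\ge4$ and $x>1$,*

$$P\Big(\Big|\sum_{j\le n}\zeta_j\Big|\ge x\Big)\le n\exp(-x^\gamma/C)+2\exp(-x^2/(Cn)),\tag{9}$$

*where $C$ depends only on $c,\gamma_1,\gamma_3$.*

This is their Theorem 1. Their Remark 1 covers strong mixing, their Remark 3 bounds the variance constant, and we have bounded the inner exponential in their third term from below by one.

**Proof of Lemma 3.** By (B6), $P(|g_{tj}|>x)\le2\exp(-(x/2b)^{\gamma_2})$, and therefore $P(|g_{tj}g_{tl}|>x)\le4\exp(-cx^{\gamma_2/2})$. In particular, the second moments are uniformly bounded. For a sufficiently large constant $C_0$, the variables

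$$\zeta_t=(g_{tj}g_{tl}-\mathbb E[g_{tj}g_{tl}])/C_0$$

then satisfy the tail condition of (9) with $\gamma_3=\gamma_2/3$. (That condition is trivial for $x\le1$.) The resulting $\gamma$ is the one in (B6).

Next, take past and future events $A,B$ for $(\zeta_t)$ at distance $h$. Given the errors $e^{(0)}$, they are events for $(\mathcal X_t)$, so

$$|P(A\cap B\mid e^{(0)})-P(A\mid e^{(0)})P(B\mid e^{(0)})|\le\alpha(h).$$

The two factors in the product depend on errors from disjoint time periods and are thus independent. Taking expectations shows that $(\zeta_t)$ inherits the mixing bound in (B2). So does its subsequence indexed by $\mathcal T$.

Apply (9) with $x=\kappa\sqrt{n\log N}$. By (B7), $\log N=O((n\log N)^{\gamma/2})$, and the same bound clearly holds for $\log n$. Hence $x^\gamma\ge c\kappa^\gamma\log(nN)$. For a large constant $\kappa$, the right side of (9) is therefore at most $3N^{-3}$. By (5), eventually $r\le N$, so there are at most $4N^2$ pairs $(j,l)$. A union bound shows that the maximum in the lemma is $O_p(\sqrt{\log N/n})=O_p(\rho)$. ∎
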